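# A short counterexample to the Fel'shtyn–Hill conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fel'shtyn, Troitsky and Vershik showed that an automorphism of a solvable group can have a finite Reidemeister number that differs from the number of irreducible unitary representations it fixes. We give a half-page proof. The Frobenius automorphism of the group $ax+b$ over $\overline{\mathbb F}_2$ has one twisted conjugacy class, but it fixes both the trivial representation and the irreducible permutation representation. The same method gives a torsion-free polycyclic example with Reidemeister number one.

## 1. Introduction

Let $\phi$ be an automorphism of a countable discrete group $G$. The *Reidemeister number* $R(\phi)$ is the number of classes of the twisted conjugacy relation $g\sim hg\phi(h)^{-1}$. A unitary representation $\rho$ is *fixed* if $\rho\circ\phi$ is equivalent to $\rho$. Let $S(\phi)$ be the number of equivalence classes of fixed irreducible unitary representations, and let $S_f(\phi)$ count the finite-dimensional ones.

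Fel'shtyn and Hill [3] conjectured that $R(\phi)=S(\phi)$ whenever one of these numbers is finite. This holds for finitely generated groups of type I [5]. The main theorem of [7] shows that it fails in general.

**Theorem 1** (Fel'shtyn–Troitsky–Vershik). *There exist a countable amenable solvable group $G$, not of type I, and an automorphism $\phi$ of $G$ such that $R(\phi)$ is finite and $R(\phi)\neq S(\phi)$.*

### Previous proofs

I know of two earlier routes to this theorem.

* The original proof [7] uses a group $\mathbb Z^2\rtimes\mathbb Z$. It first shows that $R(\phi)=4$ by determining the twisted classes. It then constructs four fixed finite-dimensional irreducible representations from finite orbits on the dual torus, and a fifth on $L^2(\mathbb T^2)$.
* Fel'shtyn, Troitsky and Ziętek [8, §7] develop an example of Troitsky [12], the shift on $\bigoplus_{\mathbb Z}F$ for a finite nonabelian group $F$. A normal form for twisted classes gives $R(\phi)=|F|$, which is compared with a count of fixed representations. This group is solvable when $F$ is, and it is not finitely generated.

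### What is new

We use an example with $R(\phi)=1$, which removes the need to count. The trivial representation is always fixed, so one further fixed irreducible representation is enough. There are no twisted classes to tell apart, no dual orbits to find, and no finite-dimensional representations to construct. The only calculation comes down to one quadratic equation.

**Section 2 is the complete proof of Theorem 1.** Section 3 recovers two features of the example in [7] that are not part of the theorem: the group can be taken torsion-free polycyclic, and $S_f(\phi)=R(\phi)$. Both are obtained with $R(\phi)=1$, the least possible value.

The ingredients are classical, and we prove the cases we need.

* Step 1 below is an elementary case of Lang's theorem [9]. That Frobenius automorphisms have Reidemeister number one is noted in [4].
* Step 2 is Mackey's irreducibility argument [10]; see also [2]. The infinite-dimensional representation in [7] is likewise equivalent to a permutation representation.
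* Step 3 uses a criterion of Murray and von Neumann [11].

Affine groups of infinite fields are standard examples in representation theory [1]. To my knowledge, their use for Theorem 1 is new, as is Theorem 2 below.

## 2. Proof of Theorem 1

Let $K$ be the algebraic closure of $\mathbb F_2$, a countably infinite field. Let $G$ be the group of permutations
$$x\mapsto ax+b\qquad (a\in K^\times,\ b\in K)$$
of the set $X=K$. The translations form an abelian normal subgroup with abelian quotient $K^\times$. So $G$ is countable and solvable, hence amenable. Writing $G_x$ for the stabilizer of $x$, we have
$$G\text{ is transitive on }X,\text{ and the orbit }G_x\,y\text{ is infinite whenever }y\ne x. \tag{$*$}$$
Indeed, $G_x\,y=K\setminus\{x\}$.

The map $\sigma(x)=x^2$ is a field automorphism of $K$. So $\phi(g)=\sigma g\sigma^{-1}$ defines an automorphism of $G$. It sends $ax+b$ to $a^2x+b^2$.

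**Step 1: $R(\phi)=1$.** Let $g(x)=ax+b$. Choose $d\in K$ with $ad^2+b=d$, and put $h(x)=a^{-1}x+d$. Then
$$\bigl(g\,\phi(h)\bigr)(x)=a(a^{-2}x+d^2)+b=a^{-1}x+d=h(x).$$
Thus $g=h\phi(h)^{-1}$, so every element is twisted conjugate to the identity.

**Step 2: $S(\phi)\ge2$.** Let $\pi(g)\delta_x=\delta_{gx}$ be the permutation representation on $\ell^2(X)$. It is fixed, because the unitary $U\delta_x=\delta_{\sigma x}$ satisfies $U\pi(g)U^{-1}=\pi(\phi(g))$.

Let $T$ be a bounded operator commuting with $\pi(G)$, and pick $x\in X$. The function $T\delta_x$ is $G_x$-invariant and square-summable, so by $(*)$ it vanishes off $x$. Hence $T\delta_x=c\delta_x$ for a scalar $c$. Applying $\pi(g)$ gives $T\delta_{gx}=c\delta_{gx}$ for all $g$, so $T=cI$. Therefore $\pi$ is irreducible.

The trivial representation is also fixed and irreducible. It is not equivalent to $\pi$, which is infinite-dimensional.

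**Step 3: $G$ is not of type I.** Let $g\neq1$, and choose $x$ with $gx\ne x$. For $h\in G_x$, the conjugate $hgh^{-1}$ sends $x$ to $h(gx)$. By $(*)$, $g$ therefore has infinitely many conjugates.

If all nonidentity conjugacy classes of an infinite group are infinite, then its regular representation generates a factor of type $\mathrm{II}_1$ [11]. So $G$ is not of type I. $\blacksquare$

For completeness, here is the standard proof of the last fact. Let $M$ be the von Neumann algebra generated by the left translations on $\ell^2(G)$. A central element $z\in M$ commutes with both left and right translations, so $z\delta_1$ is a square-summable class function. Hence $z\delta_1=c\delta_1$, and so $z=cI$. Thus $M$ is an infinite-dimensional factor with the tracial state $m\mapsto\langle m\delta_1,\delta_1\rangle$, that is, a $\mathrm{II}_1$ factor.

## 3. Complements

### A polycyclic example

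Steps 2 and 3 use only that $G$ is a group of permutations of an infinite set satisfying $(*)$, and that $\phi$ is conjugation by a permutation normalizing $G$. They therefore apply unchanged to the following finitely generated group.

**Theorem 2.** *There is a torsion-free polycyclic metabelian group $G=\mathbb Z^{12}\rtimes\mathbb Z^2$, not of type I, with an automorphism $\phi$ such that $R(\phi)=1<S(\phi)$.*

*Proof.* Let $\tau=(1+\sqrt5)/2$. Since $\tau(\tau-1)=1$, both $\tau$ and $1-\tau$ are units of $\mathbb Z[\tau]$. Put $X=\mathbb Z[\tau]^6\cong\mathbb Z^{12}$. With indices read modulo $6$, let
$$\begin{aligned}\Lambda&=\{e\in\mathbb Z^6:\ e_i+e_{i+2}=e_{i+1}\text{ for all }i\}\\&=\{(m,\,n,\,n-m,\,-m,\,-n,\,m-n):\ m,n\in\mathbb Z\}.\end{aligned}$$
The shift $e'_i=e_{i+1}$ is an automorphism of $\Lambda\cong\mathbb Z^2$, and $e+e''=e'$.

Put $D_e=\operatorname{diag}(\tau^{e_1},\dots,\tau^{e_6})$, and let $G\cong X\rtimes\Lambda$ be the group of permutations
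$$x\mapsto D_ex+b\qquad(e\in\Lambda,\ b\in X).$$
Let $\sigma$ be the additive automorphism of $X$ given by
$$\sigma(x_1,\dots,x_6)=(x_2,\dots,x_6,\tau x_1).$$
Then $\sigma D_e\sigma^{-1}=D_{e'}$, so $\sigma$ normalizes $G$. Put $\phi(g)=\sigma g\sigma^{-1}$.

The map $1-\sigma$ is surjective on $X$, because
$$(1-\sigma)(1+\sigma+\dots+\sigma^5)=1-\sigma^6$$
is multiplication by the unit $1-\tau$. Given $g(x)=D_ex+b$, choose $d\in X$ with $D_{e'}(d-\sigma d)=b$, and put $h(x)=D_{e'}(x+d)$. Then
$$\bigl(g\,\phi(h)\bigr)(x)=D_eD_{e''}(x+\sigma d)+b=D_{e'}(x+\sigma d)+b=h(x).$$
So $g=h\phi(h)^{-1}$, and $R(\phi)=1$.

It remains to check $(*)$. The translations are transitive, and
$$G_x\,y=\{x+D_e(y-x):e\in\Lambda\}.$$
If $y_i\ne x_i$, this set is infinite, because $e_i$ takes every integer value on $\Lambda$. Steps 2 and 3 complete the proof. $\blacksquare$

### Finite-dimensional representations

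The equality $S_f(\phi)=R(\phi)$ holds for the example in [7], and more generally for polycyclic-by-finite groups with $R(\phi)<\infty$ [6]. For both of our examples it follows directly from the twisted trace used in [5, 7].

**Proposition 3.** *If $R(\phi)=1$, then $S_f(\phi)=1$.*

*Proof.* Let $\rho$ be a fixed irreducible representation on a finite-dimensional space $V$. Choose a unitary $U$ with $U\rho(h)=\rho(\phi(h))U$ for all $h\in G$. Every $g\in G$ has the form $h\phi(h)^{-1}$, and then $\rho(g)U=\rho(h)U\rho(h)^{-1}$. So $\operatorname{Tr}(\rho(g)U)$ does not depend on $g$. Consequently
$$\operatorname{Tr}\bigl((\rho(g)-I)\,\rho(k)U\bigr)=0\qquad\text{for all }g,k\in G.$$
By Burnside's theorem, the operators of a finite-dimensional irreducible complex representation span $\operatorname{End}V$. The operators $\rho(k)U$ therefore span it too. Hence $\rho(g)=I$ for all $g$, and $\rho$ is the trivial representation. $\blacksquare$

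Both examples thus satisfy $S_f(\phi)=R(\phi)=1<S(\phi)$.
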